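\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Re{{\rm Re}\,}
\newcommand{\e}{{\varepsilon}}
\newcommand{\XB}{{\mathcal B}}

\begin{document}

\title[Beurling primes in short intervals]{Beurling primes in short intervals and polynomial remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every system of Beurling primes with $N(x)=ax+O(x^\theta)$, $\theta<1$, satisfies Chebyshev's bounds in intervals of length $x^{1-c(1-\theta)}$, without any assumption on the zeros of its zeta function. We also prove that $N(x)=ax+O(x\log^{-\gamma}x)$, $\gamma>2$, implies $\psi(x)=x+O(x\log^{2-\gamma}x)$, and that no constant smaller than $2$ works for all $\gamma$. The proofs adapt the Plancherel argument of Borichev and Tomilov for operator semigroups.
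\end{abstract}

\maketitle

\section{Introduction}

A basic question of multiplicative number theory is how much regularity of the primes is forced by the regularity of the integers alone. Its standard framework is that of Beurling \cite{Be37}. A \emph{discrete system} is an unbounded sequence of real numbers $1<p_1\le p_2\le\cdots$, called primes, with counting function $\pi$. Their products, counted with multiplicity, are the integers, with counting function $N$. If $\Pi(x)=\sum_{k\ge1}\pi(x^{1/k})/k$, then
$$
\zeta(s):=\int_{1-}^\infty x^{-s}\,dN(x)=\exp\int_1^\infty x^{-s}\,d\Pi(x).
$$
More generally, a \emph{system} is any pair of non-decreasing right-continuous functions $\Pi,N$ related in this way, with $\Pi(1)=0$. One puts $\psi(x)=\int_1^x\log y\,d\Pi(y)$. For accounts of the theory see \cite{BaDi69} and \cite{DiZh16}.

The two classical hypotheses on the integers are, with $a>0$,
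\begin{align}
N(x)&=ax+O(x^\theta), \qquad 0\le\theta<1,\label{L}\\
N(x)&=ax+O(x\log^{-\gamma}x).\label{B}
\end{align}
The following results go back to \cite{La03} and \cite{Be37}.

\begin{theorem}[Landau, Beurling]\label{classical}
Under \eqref{L} we have $\psi(x)=x+O(xe^{-c\sqrt{\log x}})$ for some $c>0$. Under \eqref{B} with $\gamma>3/2$ we have $\psi(x)\sim x$.
\end{theorem}

Both statements are sharp, see \cite{DMV06} and \cite{Di70}. In particular, by the example of Diamond, Montgomery and Vorhauer \cite{DMV06}, \eqref{L} does not in general give a zero-free region wider than $\Re s>1-c/\log|t|$, $t={\rm Im}\,s$.

Hoheisel \cite{Ho30} proved that for some $\lambda<1$ and all large $x$ there are rational primes in $(x,x+x^\lambda]$. His proof needs a zero-density estimate and a wider zero-free region. Zero-density estimates under \eqref{L} are now available \cite{BrDe23}, \cite{Re25}, and they led to the following result in \cite{BrDe23}.

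\begin{theorem}[Broucke, Debruyne]\label{BD}
Assume \eqref{L}, and assume that for some $d>0$ and all large $|t|$ the function $\zeta$ has no zeros with $\Re s\ge 1-d\log\log|t|/\log|t|$. Then for some $\lambda<1$ we have $\psi(x+h)-\psi(x)\sim h$ when $x^\lambda\le h\le x$.
\end{theorem}

It was also observed there that this conclusion fails for the system of \cite{DMV06}. This left open whether \eqref{L} alone forces primes to occur in intervals of length $x^\lambda$, and whether their number has the expected order of magnitude. The obstacle is a logarithm. The density estimates just mentioned contain a power of $\log|t|$, so that with Landau's region Hoheisel's argument stops at $h=x^{1-c/\log\log x}$.

We answer both questions affirmatively. We show (Theorem \ref{short} and Corollary \ref{gaps}) that there is an absolute constant $c>0$ such that \eqref{L} implies, for all large $x$,
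$$
\frac h2\le \psi(x+h)-\psi(x)\le \frac{3h}2,\qquad x^{1-c(1-\theta)}\le h\le x,
$$
and that $\psi(x+h)-\psi(x)\sim h$ as soon as $h=x^{1-o(1)}$. The first range is optimal apart from the value of $c$, and the second cannot be extended to any fixed power $x^\lambda$.

The same method applies to the problem of the remainder in Beurling's theorem. Let $\delta(\gamma)$ be the supremum of those $\delta$ for which \eqref{B} implies
\begin{equation}\label{P}
\psi(x)=x+O(x\log^{-\delta}x).
\end{equation}
That $\delta(\gamma)\to\infty$ is essentially due to Nyman \cite{Ny49}; see \cite{DeVi17} for a corrected proof. The exponent obtained by Wegmann \cite{We66} is about $\gamma/3$, and the Tauberian argument of \cite{DeVi17} does not go beyond $\gamma/2$. For recent Tauberian work in this area see \cite{De26} and \cite{ScSc26}. We know of no earlier estimate in which the loss $\gamma-\delta$ stays bounded. We prove that \eqref{P} holds with $\delta=\gamma-2$ when $\gamma>2$, and that
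\begin{equation}\label{twosided}
\max\Bigl\{\gamma-2,\ c\Bigl(\gamma-\frac32\Bigr)\Bigr\}\le\delta(\gamma)\le
\gamma-2+\frac2{2\gamma+1}=\frac{2\gamma}{2\gamma+1}\Bigl(\gamma-\frac32\Bigr)
\end{equation}
for all $\gamma>3/2$, with an absolute $c>0$ (Theorem \ref{poly}, Proposition \ref{low}, and Theorems \ref{example} and \ref{discrete}). Thus the smallest loss valid for all $\gamma$ is exactly $2$, and $\delta(\gamma)$ has order $\gamma-3/2$ in the whole range of Beurling's theorem. We do not determine the exact value of $\delta(\gamma)$ for a fixed $\gamma$.

The guiding idea comes from operator semigroups. Contour integration gives decay rates with a logarithmic loss \cite{BaDu08}, and Borichev and Tomilov \cite{BoTo10} removed this loss on Hilbert spaces. Their proof amounts to writing a Laplace transform as a product of three factors. One factor is bounded by the spectral assumption. The other two are square integrable by Plancherel's theorem, because the semigroup is bounded. Here we use the factorization
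\begin{equation}\label{key}
-\frac{W'}{W}=-W'+W'\cdot\frac1W\cdot(W-1),
\end{equation}
where $W$ is the zeta function with its pole and its small primes removed. A sieve bound takes the place of the boundedness of the semigroup.

For the rational integers, the use of Plancherel's theorem in such questions goes back to Hal\'asz \cite{Ha68}. It was combined with sifted Dirichlet series by Koukoulopoulos \cite{Ko13a}, \cite{Ko13b}, whose work is the closest to our Section \ref{sifted}; the threshold of two logarithms appears in \cite{Ko13b}. See also \cite{GHS19} for a proof of Hoheisel's theorem in this spirit, and \cite{Ga70} for the approach through log-free density estimates. Our examples combine the oscillating density of \cite{Be37}, \cite{Di70} with a lacunary superposition like those in \cite{BoTo10} and \cite{DMV06}.

We write $\widehat\nu(z)=\int e^{-zu}\,d\nu(u)$ for the Laplace transform of a measure or a function, so that $\widehat\nu(it)$ is its Fourier transform. Further, $\|\nu\|$ is the total variation, $\exp^*\nu=\sum_{l\ge0}\nu^{*l}/l!$, $\delta_0$ is the unit mass at $0$, and $m$ is Lebesgue measure on $\R_+=[0,\infty)$. An interval $I$ always has the form $(y,y']$. By $\XB$ we denote the class of Schwartz functions whose Fourier transform is supported in $[-2,2]$, and $\varphi_T(u)=T\varphi(Tu)$. We fix an even smooth function $\chi\ge 0$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. The letters $C,c$ stand for positive constants, not always the same. The meaning of ``large'' may always depend on the system.

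Section \ref{sifted} contains the sieve and the decay estimate based on \eqref{key}. Short intervals are treated in Section \ref{shortsec}. In Section \ref{longsec} we prove \eqref{twosided}, and in Section \ref{discsec} we show that the examples can be taken discrete.

\section{Distribution of sifted integers}\label{sifted}

We pass to the variable $u=\log x$ and consider the measures
$$
d\varpi(u)=e^{-u}d\Pi(e^u),\qquad dn(u)=e^{-u}dN(e^u),\qquad d\mu(u)=u\,d\varpi(u)=e^{-u}d\psi(e^u)
$$
on $\R_+$. Then $n=\exp^*\varpi$. Put
$$
r(u)=e^{-u}N(e^u)-a,\qquad \e(u)=\sup_{v\ge u}|r(v)|,\qquad u\ge0,
$$
and assume that $\e(u)\to0$. Integration by parts gives
\begin{gather}
Z(z):=\zeta(1+z)=e^{\widehat\varpi(z)}=(1+z)\Bigl(\frac az+\widehat r(z)\Bigr),\qquad \Re z>0,\label{Z}\\
n((y,y'])=a(y'-y)+\int_y^{y'}r(u)\,du+r(y')-r(y).\label{nI}
\end{gather}

Two lemmas of a standard kind are needed. Since our systems may be continuous, we include their proofs. The first is a weak form of Mertens' theorem.

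\begin{lemma}\label{mertens}
There is $v_0\ge1$ such that for $v\ge v_0$,
$$
\varpi((v/2,v])\le4,\qquad \mu([0,v])\le 9v,\qquad |\varpi([0,v])-\log(av)|\le12 .
$$
\end{lemma}

\begin{proof}
By \eqref{Z}, $\widehat\varpi(1/v)=\log(av)+o(1)$. Hence $\int(e^{-u/v}-e^{-2u/v})\,d\varpi(u)\to\log2$. The integrand is non-negative and exceeds $1/5$ on $(v/2,v]$, which gives the first bound. Dyadic summation gives $\mu([0,v])\le 8v+O(1)$. Finally,
$$
|\varpi([0,v])-\widehat\varpi(1/v)|\le\frac{\mu([0,v])}v+4\sum_{j\ge0}e^{-2^j}<11.5 . \qedhere
$$
\end{proof}

For large $V$ define the measure of sifted integers and its expected density by
$$
n_V=\exp^*\bigl(\varpi|_{(V,\infty)}\bigr),\qquad \beta=ae^{-\varpi([0,V])}.
$$
By Lemma \ref{mertens}, $e^{-12}\le\beta V\le e^{12}$. The second lemma is a version of the fundamental lemma of the sieve. We use the Brun--Hooley weights \cite{FoHa00}.

\begin{lemma}\label{sieve}
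If $V$ is large, $y\ge V$, and $I=(y,y']$ has length at most $1$, then
$$
\bigl|n_V(I)-\beta|I|\bigr|\le C\Bigl(\frac{|I|}Ve^{-y/V}+aV\e(y/2)\Bigr)
$$
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Suppose first that $y\ge20V$. Let $k\ge0$ be the largest integer with $(4k+10)V\le y/2$, so that $8k\ge y/V-28$. Let $J$ be the largest integer with $2^{1-J}V\ge v_0$. Denote by $\varpi_j$ the restriction of $\varpi$ to $(2^{-j}V,2^{1-j}V]$ for $1\le j<J$, and to $[0,2^{1-J}V]$ for $j=J$. The masses $s_j=\|\varpi_j\|$ satisfy $s_j\le4$ for $j<J$, and $s_J\le\varpi([0,2v_0])$. With $k_j=2(k+j)$ put
$$
\lambda_j=\sum_{i=0}^{k_j}\frac{(-\varpi_j)^{*i}}{i!},\qquad
\tau_j=\frac{\varpi_j^{*(k_j+1)}}{(k_j+1)!},\qquad \nu_j=\lambda_j*\exp^*\varpi_j .
$$
Since $k_j$ is even,
$$
\nu_j-\delta_0=\sum_{l>k_j}\binom{l-1}{k_j}\frac{\varpi_j^{*l}}{l!},
\qquad\text{and so}\qquad 0\le\nu_j-\delta_0\le\tau_j*\exp^*\varpi_j .
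$$
With products understood as convolutions, telescoping gives
$$
0\le\prod_j\nu_j-\delta_0\le\sum_j(\nu_j-\delta_0)*\prod_{i\ne j}\nu_i.
$$
Convolving with $n_V$ we obtain
\begin{equation}\label{sandwich}
0\le n*\lambda-n_V\le n*\tau,\qquad \lambda:=\prod_j\lambda_j,\quad \tau:=\sum_j\tau_j*\prod_{i\ne j}\lambda_i .
\end{equation}
Both $\lambda$ and $\tau$ are supported in $[0,y/2]$, because $\sum_j(k_j+1)2^{1-j}\le4k+10$.

Put $\eta_j=e^{s_j}\|\tau_j\|$. From $s^l/l!\le\exp(e^4s-4l)$ we get
$$
\eta_j\le\exp\bigl((1+e^4)s_j-8k-8j\bigr).
$$
Since $J\to\infty$ as $V\to\infty$, for large $V$ we have $\sum_j\eta_j\le Ce^{-8k}\le Ce^{-y/V}$ with absolute constants. By Taylor's formula, $1\le e^{s_j}\lambda_j(\R_+)\le1+\eta_j$. Therefore
$$
|a\lambda(\R_+)-\beta|+a|\tau(\R_+)|\le C\beta e^{-y/V},\qquad
\|\lambda\|+\|\tau\|\le Ce^{\varpi([0,V])}\le CaV .
$$
By \eqref{nI}, $|n(I-v)-a|I||\le3\e(y/2)$ for $0\le v\le y/2$. Evaluating \eqref{sandwich} on $I$ gives the assertion.

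If $V\le y<20V$, we use $0\le n_V\le n_{V/20}$ and apply the case already proved to $V/20$.
\end{proof}

In the rest of this section $w$ is one of the two weights
$$
w(x)=e^{-x}\quad\text{(exponential case)},\qquad w(x)=(1+x)^{-\gamma},\ \gamma>2\quad\text{(polynomial case)}.
$$
We assume that $V$ is large, $T\ge1$, and
\begin{equation}\label{adm}
aTV^2\e(y/2)\le Bw(y/V),\qquad y\ge V .
\end{equation}
Constants depend only on $B$, $w$ and the test functions involved. Define
$$
W(z)=\frac z{z+\beta}\,\widehat{n_V}(z),\qquad \rho_0=n_V-\delta_0-\beta m,\qquad
\rho=\rho_0-\rho_0*(\beta e^{-\beta u}m).
$$
Then $W=1+\widehat\rho$ in the right half-plane.

\begin{lemma}\label{test}
Let $w_1=w$ in the polynomial case, and $w_1(x)=e^{-2bx}$ in the exponential case, where $b=e^{-12}/4$. Then for $g\in C^1(\R_+)$,
\begin{equation}\label{S}
\Bigl|\int g\,d\rho\Bigr|\le\frac CV\int_0^\infty\Bigl(|g(u)|+\frac{|g'(u)|}T\Bigr)w_1(u/V)\,du .
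\end{equation}
The integral on the left converges as an improper integral if the right-hand side is finite.
\end{lemma}

\begin{proof}
Let $I$ be a subinterval of $I_j=(j/T,(j+1)/T]$, $j\ge0$. Since $\rho_0=-\beta m$ on $[0,V]$, Lemma \ref{sieve} and \eqref{adm} give $|\rho_0(I)|\le C(TV)^{-1}w(j/(TV))$. Integrating by parts and using $\sup_{I_j}|g|\le\int_{I_j}(T|g|+|g'|)$, we get
$$
\Bigl|\int_Ig\,d\rho_0\Bigr|\le\frac CV\int_{I_j}\Bigl(|g|+\frac{|g'|}T\Bigr)w(u/V)\,du .
$$
Summation over $j$ proves \eqref{S} for $\rho_0$. Now take $g(u)=\beta e^{-\beta(y-u)}$ and sum over the intervals $I_j\cap(0,y]$. This shows that the density of $\rho_0-\rho$ at $y$ has modulus at most
$$
\frac CV\int_0^{y+1}\beta e^{-\beta(y-u)}w(u/V)\,du\le\frac CV\Bigl(e^{-\beta y/2}+w\Bigl(\frac y{2V}\Bigr)\Bigr)\le\frac CVw_1(y/V). \qedhere
$$
\end{proof}

In the exponential case, it follows that $W$ extends analytically to $\Re z>-2b/V$. The next lemma controls the three factors in \eqref{key}. We put $k=1$ in the exponential case. In the polynomial case, $k\ge1$ is the integer with $\gamma-3/2\le k<\gamma-1/2$.

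\begin{lemma}\label{factors}
There is $c_0>0$ such that for $|\xi|\le c_0/V$, with $\xi>0$ in the polynomial case, we have
\begin{align}
|W^{(j)}(\xi+it)|&\le CV^j, && |t|\le8T,\quad 0\le j\le\max(1,k-1),\label{sup}\\
\int_{-8T}^{8T}|(W-1)^{(j)}(\xi+it)|^2\,dt&\le CV^{2j-1}, && 0\le j\le k,\label{L2}\\
|W(\xi+it)|&\ge c, && |t|\le4T.\label{below}
\end{align}
\end{lemma}

\begin{proof}
We first prove \eqref{sup} and \eqref{L2} with $b$ in place of $c_0$. The bound \eqref{sup} is \eqref{S} for $g(u)=u^je^{-(\xi+it)u}$; note that $j<\gamma-1$ in the polynomial case.

Fix a smooth $\omega\ge0$ with integral $1$ and support in $[0,1/16]$. Then $|\widehat{\omega_T}(it)|\ge1/2$ for $|t|\le8T$. The function $G=(u^je^{-\xi u}\rho)*\omega_T$ vanishes on the negative axis, and by \eqref{S},
$$
|G(y)|\le CV^{j-1}(1+y/V)^je^{-\xi y}w_1(y/V),\qquad y\ge0 .
$$
Hence $\|G\|_2^2\le CV^{2j-1}$ for $j\le k$. We have
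$$
\widehat G(it)=(-1)^j(W-1)^{(j)}(\xi+it)\,\widehat{\omega_T}(it),
$$
by Fubini's theorem for $\xi>0$ and by analyticity in $\xi$ otherwise. Plancherel's theorem gives \eqref{L2}.

By \eqref{Z} and the definition of $\beta$, $W(\xi)\to1$ as $\xi\to0+$. So by \eqref{sup} there is $c_1\in(0,b]$ such that $|W(\xi+it)|\ge1/2$ for $|\xi|,|t|\le c_1/V$. Let now $c_1/V\le|t|\le4T$ and $\sigma=s/V$, $0<s\le c_1$. The inequality $3+4\cos v+\cos2v\ge0$ implies
$$
\widehat{n_V}(\sigma)^3\,|\widehat{n_V}(\sigma+it)|^4\,|\widehat{n_V}(\sigma+2it)|\ge1 .
$$
Since $\widehat{n_V}(z)=(1+\beta/z)W(z)$, this and \eqref{sup} give $|W(\sigma+it)|\ge cs^{3/4}$. Using \eqref{sup} again, we get $|W(\xi+it)|\ge cs^{3/4}-Cs$ for $|\xi|\le\sigma$. It remains to take $c_0=s$ small.
\end{proof}

We come to the main estimate. It says that the primes, smoothed at scale $1/T$, become equidistributed once $u$ is a large multiple of $V$, however large $T$ is.

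\begin{theorem}\label{decay}
Assume \eqref{adm}, and let $\varphi\in\XB$. Then for $U\ge2V$,
$$
|(\mu-m)*\varphi_T(U)|\le
\begin{cases}
C\bigl(e^{-cU/V}+T^{-1}\bigr)&\text{in the exponential case},\\
C(V/U)^{\gamma-3/2}&\text{in the polynomial case}.
\end{cases}
$$
\end{theorem}

\begin{proof}
Put $f=\mu|_{(V,\infty)}-(1-e^{-\beta u})m$. Then $\widehat f=-W'/W$. The measure $\mu-m-f$ has total variation at most $CV$, and on $(U/2,\infty)$ it has density $-e^{-\beta u}$. Its convolution with $\varphi_T$ at $U$ is therefore at most
$$
C_MVT(TU)^{-M}+Ce^{-cU/V}
$$
in modulus, for every $M$. So it suffices to estimate $f*\varphi_T(U)$.

For $0<\xi\le c_0/V$ let $f_\xi=e^{-\xi u}f$ and $g_\xi=(ue^{-\xi u}\rho)*\varphi_T$. By Lemma \ref{mertens}, $f_\xi$ is a finite measure and $f_\xi*\varphi_T(U)\to f*\varphi_T(U)$ as $\xi\to0+$. Write $\Phi(t)=\widehat\varphi(it)$ and $R=W'(W-1)/W$. By \eqref{key} and Fourier inversion,
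\begin{equation}\label{inversion}
f_\xi*\varphi_T(U)=g_\xi(U)+\frac1{2\pi}\int_{-2T}^{2T}\Phi(t/T)R(\xi+it)e^{itU}\,dt .
\end{equation}
By \eqref{S}, for every $M$ and every real $y$,
\begin{equation}\label{g}
|g_\xi(y)|\le C_M\int_0^\infty(1+u/V)\,w_1(u/V)\,\frac{T\,du}{(1+T|y-u|)^M}.
\end{equation}

\emph{The exponential case.} Splitting \eqref{g} at $u=U/2$ gives $|g_\xi(U)|\le C(e^{-cU/V}+T^{-1})$. By \eqref{L2}, \eqref{below} and the Cauchy--Schwarz inequality,
\begin{equation}\label{L1}
\int_{-2T}^{2T}|R(s+it)|\,dt\le CV^{1/2}V^{-1/2}=C,\qquad |s|\le c_0/V .
\end{equation}
Put $H(z)=R(z)e^{zU}$ and $J(s)=\int\Phi(t/T)H(s+it)\,dt$. The integral in \eqref{inversion} tends to $J(0)$ as $\xi\to0+$. Since $H$ is analytic, integration by parts gives
$$
J'(s)=\frac iT\int\Phi'(t/T)H(s+it)\,dt .
$$
By \eqref{L1}, $|J(s)|\le Ce^{sU}$ and $|J'(s)|\le Ce^{sU}/T$. Integrating $J'$ over $[-c_0/V,0]$, we obtain $|J(0)|\le Ce^{-c_0U/V}+C/T$.

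\emph{The polynomial case.} Since $1+|y|/V\le(1+u/V)(1+T|y-u|)$, \eqref{g} gives
\begin{equation}\label{gpoly}
|g_\xi(y)|\le C(1+|y|/V)^{1-\gamma},\qquad y\in\R .
\end{equation}
The last term of \eqref{inversion} equals $g_\xi*q_\xi(U)$, where
$$
\widehat{q_\xi}(it)=\chi\Bigl(\frac t{2T}\Bigr)\Bigl(\frac1{W(\xi+it)}-1\Bigr).
$$
For $1\le j\le k$, the $j$th derivative of $1/W$ is a linear combination of products $W^{-l-1}W^{(j_1)}\cdots W^{(j_l)}$ with $j_i\ge1$ and $\sum j_i=j$. We estimate a derivative of highest order by \eqref{L2}, and the other factors by \eqref{sup} and \eqref{below}. For $j=0$ we write $1/W-1=(1-W)/W$. It follows that the $j$th derivative of $t\mapsto\widehat{q_\xi}(it)$ has $L^2$ norm at most $CV^{j-1/2}$, $0\le j\le k$. By Plancherel's theorem,
$$
\int_\R|q_\xi(u)|^2(1+|u|/V)^{2k}\,du\le C/V .
$$
Since $k\ge\gamma-3/2$, this and \eqref{gpoly} show that for $y\ge0$,
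$$
V\int_{|u|\ge y}|q_\xi|^2\,du+\frac1V\int_{|u|\ge y}|g_\xi|^2\,du\le C(1+y/V)^{3-2\gamma}.
$$
In the integral $g_\xi*q_\xi(U)$ one of the two arguments is at least $U/2$. The Cauchy--Schwarz inequality now gives $|g_\xi*q_\xi(U)|\le C(V/U)^{\gamma-3/2}$. Together with \eqref{inversion} and \eqref{gpoly}, this completes the proof.
\end{proof}

\begin{remark}
If $R$ were estimated by its supremum, the bound in \eqref{L1} would be $CTV$, and decay would begin only at $U\approx V\log(TV)$. This is the function $M_{\log}$ of \cite{BaDu08}. As in \cite{BoTo10}, the two square integrable factors remove the logarithm.
\end{remark}

\section{Distribution of primes in short intervals}\label{shortsec}

Define $\kappa\in\XB$ by $\widehat\kappa(it)=\chi(t)$. This function is real and even, and has integral $1$. We also fix a non-negative $\kappa^+\in\XB$ with $\kappa^+\ge1$ on $[-1,1]$, for instance $\kappa^+(u)=C\kappa(u/C)^2$ with a large $C$. The following lemma removes the smoothing.

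\begin{lemma}\label{unsmooth}
Let $U$ be large, $T\ge1$, and suppose that $|(\mu-m)*\kappa^+_T(y)|\le B_1$ for $y\ge U/2$. Then for every interval $I\subset(U,U+1]$,
$$
\Bigl|\mu(I)-|I|-\int_I(\mu-m)*\kappa_T(y)\,dy\Bigr|\le\frac{C(1+B_1)}T
$$
with an absolute constant $C$.
\end{lemma}

\begin{proof}
The expression to be estimated is $\int({\bf 1}_I-{\bf 1}_I*\kappa_T)\,d(\mu-m)$, and
$$
|{\bf 1}_I-{\bf 1}_I*\kappa_T|(u)\le C\bigl(1+T\,{\rm dist}(u,\partial I)\bigr)^{-2}.
$$
Since $\mu\ge0$, the assumption gives $(\mu+m)([y,y+1/T])\le C(1+B_1)/T$ for $y\ge U/2$. So the integral over $(U/2,\infty)$ obeys the required bound. By Lemma \ref{mertens}, the integral over $[0,U/2]$ is at most $CU(TU)^{-2}$ in modulus.
\end{proof}

To return to $\psi$, let $0<h\le x$ and $U=\log x$. Integration by parts gives
\begin{equation}\label{back}
|\psi(x+h)-\psi(x)-h|\le3x\sup\bigl\{|\mu(I)-|I||:\ I\subset(U,\log(x+h)]\bigr\}.
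\end{equation}

\begin{theorem}\label{short}
There are absolute constants $C,c>0$ with the following property. If a system satisfies \eqref{L} and $\alpha=1-\theta$, then for all large $x$ and $x^{1-\alpha/64}\le h\le x$,
$$
\Bigl|\frac{\psi(x+h)-\psi(x)}h-1\Bigr|\le C\exp\Bigl(-\frac{c\,\alpha\log x}{\log(x/h)+\sqrt{\alpha\log x}}\Bigr).
$$
\end{theorem}

\begin{proof}
We have $\e(u)\le Ae^{-\alpha u}$ for some $A$. Let $T=e^{\alpha V/4}$. If $V$ is large, then for $y\ge V$,
$$
aTV^2\e(y/2)\le aAV^2e^{-\alpha y/4}\le e^{-y/V}.
$$
Thus \eqref{adm} holds in the exponential case with $B=1$, and the constants of Theorem \ref{decay} for $\kappa$ and $\kappa^+$ are absolute. If $U=\log x\ge4V$, that theorem, Lemma \ref{unsmooth} and \eqref{back} give
$$
|\psi(x+h)-\psi(x)-h|\le C\bigl(he^{-cU/V}+xe^{-\alpha V/4}\bigr).
$$
Put $L=\log(x/h)+\sqrt{\alpha U}$ and $V=8L/\alpha$. For large $x$ the number $V$ is large, and $L\le\alpha U/32$, that is, $U\ge4V$. Finally, $U/V=\alpha U/(8L)$, and since $L^2\ge\alpha U$,
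$$
xe^{-\alpha V/4}=xe^{-2L}\le he^{-L}\le he^{-\alpha U/L}. \qedhere
$$
\end{proof}

\begin{corollary}\label{gaps}
There is an absolute constant $c_*>0$ such that every system satisfying \eqref{L} has the following properties.
\begin{enumerate}
\item[a)] For large $x$ and $x^{1-c_*(1-\theta)}\le h\le x$ we have $h/2\le\psi(x+h)-\psi(x)\le3h/2$.
\item[b)] If $x\to\infty$, $h\le x$ and $\log h/\log x\to1$, then $\psi(x+h)-\psi(x)\sim h$.
\item[c)] If the system is discrete, then $p_{j+1}-p_j\le p_j^{1-c_*(1-\theta)}$ for all large $j$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $c_*\le1/64$. In the range of a), the bound of Theorem \ref{short} is at most $Ce^{-c/(2c_*)}$ for large $x$, and this is less than $1/2$ if $c_*$ is small. Under the assumptions of b) the bound tends to zero. In a discrete system the higher powers of primes contribute at most $N(\sqrt{2x})\log(2x)=O(\sqrt x\log x)$ to $\psi(2x)$, so a) implies c).
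\end{proof}

\begin{remark}
The linear dependence on $1-\theta$ cannot be improved. Let $0<\theta<1$, $x_j=e^{2^j}$, and delete from the rational primes those lying in $\bigcup_j(x_j,x_j+x_j^\theta]$. By the Brun--Titchmarsh inequality, $\sum p^{-\theta}<\infty$ over the deleted primes. Inclusion--exclusion and the bound $y-\lfloor y\rfloor\le y^\theta$ show that the remaining system satisfies \eqref{L}. It has prime gaps of length at least $x_j^\theta$. As recalled after Theorem \ref{BD}, assertion b) does not extend in general to $h=x^\lambda$ for any $\lambda<1$.
\end{remark}

\section{Distribution of primes in long intervals}\label{longsec}

From now on constants may depend on the system and on $\gamma$. For $\delta>0$, the estimate \eqref{P} is equivalent to
\begin{equation}\label{Pmu}
\sup_{I\subset(U,U+1]}|\mu(I)-|I||=O(U^{-\delta}),\qquad U\to\infty .
\end{equation}
One implication follows from \eqref{back} with $h=x$ by dyadic summation. The other follows from the analogue of \eqref{nI} for $\mu$.

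\begin{theorem}\label{poly}
If a system satisfies \eqref{B} with $\gamma>2$, then
$$
\psi(x)=x+O(x\log^{2-\gamma}x).
$$
\end{theorem}

\begin{proof}
The pair $V$, $T=V^{\gamma-2}$ satisfies \eqref{adm} in the polynomial case, with $B$ independent of $V$. Fix $V_*\ge1$ such that Theorem \ref{decay} applies for $V\ge V_*$. Given a large $U$, put
$$
V_j=2^{-j-2}U,\qquad T_j=V_j^{\gamma-2},\qquad 0\le j\le J,
$$
where $V_*\le V_J<2V_*$. Let $I\subset(U,U+1]$. By Theorem \ref{decay} for $\kappa^+$ and Lemma \ref{unsmooth},
$$
\mu(I)-|I|=\int_I(\mu-m)*\kappa_{T_0}(y)\,dy+O(U^{2-\gamma}).
$$
Define $\varphi\in\XB$ by $\widehat\varphi(it)=(\chi(t)-\chi(2^{\gamma-2}t))/(it)$. Then
$$
\kappa_{T_0}=\kappa_{T_J}+\sum_{0\le j<J}T_j^{-1}(\varphi_{T_j})' .
$$
By Theorem \ref{decay}, the term $\kappa_{T_J}$ contributes $O(U^{3/2-\gamma})$ to the integral. The $j$th term of the sum contributes $T_j^{-1}$ times the increment of $(\mu-m)*\varphi_{T_j}$ over $I$. By the same theorem, this has modulus at most
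$$
CV_j^{2-\gamma}(V_j/U)^{\gamma-3/2}\le C2^{-j/2}U^{2-\gamma}.
$$
Summing over $j$, we get \eqref{Pmu} with $\delta=\gamma-2$.
\end{proof}

For $\gamma\le2$ the sieve estimate is too weak. We use instead a quantitative form of Beurling's argument with non-negative trigonometric polynomials, and make no attempt to optimize the numbers.

\begin{proposition}\label{low}
If a system satisfies \eqref{B} with $\gamma=3/2+\eta$, $0<\eta\le1/4$, then \eqref{P} holds with $\delta=\eta/402$.
\end{proposition}

\begin{proof}
The function $F(z)=zZ(z)/(1+z)=a+z\widehat r(z)$ is continuous for $\Re z\ge0$. Choose $t_0>0$ such that $|F(it)|\ge a/2$ for $|t|\le t_0$. Since $\int_0^\infty\min(1,\sigma u)|r(u)|\,du\le C\sigma^{\gamma-1}$, formula \eqref{Z} gives, for $|t|\ge t_0$ and $0\le\sigma\le1$,
\begin{equation}\label{holder}
|Z(\sigma+it)|\le C|t|,\qquad |Z(\sigma+it)-Z(it)|\le C|t|\sigma^{1/2+\eta}.
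\end{equation}
If $P(v)=\sum_jc_je^{ijv}$ is an even non-negative trigonometric polynomial, then
\begin{equation}\label{trig}
\sum_jc_j\log|Z(\sigma+ijt)|=\int e^{-\sigma u}P(tu)\,d\varpi(u)
\end{equation}
is non-negative and non-increasing in $\sigma>0$. In particular, $|Z(\sigma+it)|\ge1/Z(\sigma)$.

Put $A=100/\eta$. We claim that for large $T$,
\begin{equation}\label{lowerZ}
|Z(it)|\ge T^{-A},\qquad t_0\le|t|\le T .
\end{equation}
Fix such a $t$ and an integer $L\ge1/\eta$, and let $\sigma_0=T^{-60}$. Call $j\in\{1,\dots,L\}$ \emph{exceptional} if $|Z(ijt)|\le T^{-28}$. We may assume that $1$ is exceptional.

Suppose that some $k\ge2$ is exceptional too. Let $S$ be the set $\{l+l'k:0\le l,l'\le2\}$, and let $P(v)=|\sum_{j\in S}e^{ijv}|^2/\#S$. Then $c_j=\#(S\cap(S+j))/\#S$, so that $c_0=1$ and $\sum c_j\le9$. The set $S$ is a union of three-term progressions with difference $1$, and also a union of such progressions with difference $k$. Hence $c_1,c_k\ge2/3$. By \eqref{holder}, the sum \eqref{trig} at $\sigma_0$ is at most
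$$
\Bigl(60-28\cdot\frac83+9\Bigr)\log T+C<0,
$$
a contradiction.

So none of $j=2,\dots,L$ is exceptional. For these $j$ and $\sigma\le\sigma_0$, \eqref{holder} gives $1/2\le|Z(\sigma+ijt)/Z(ijt)|\le2$. Now use the monotonicity of \eqref{trig} for the Fej\'er kernel, $c_j=1-|j|/(L+1)$, $|j|\le L$. Since $Z(\sigma)/Z(\sigma_0)\le C/\sigma$, we obtain
$$
|Z(\sigma+it)|\ge c\,|Z(\sigma_0+it)|\,\sigma^{(L+1)/(2L)}\ge cT^{-60}\sigma^{(1+\eta)/2},\qquad 0<\sigma\le\sigma_0 .
$$
For $\sigma=T^{-124/\eta}$, the second bound in \eqref{holder} is at most $CT^{-61}\sigma^{(1+\eta)/2}$. Therefore $|Z(it)|\ge cT^{-122-62/\eta}$, and \eqref{lowerZ} follows.

Consequently $|F(\xi+it)|\ge cT^{-A}$ for $|t|\le4T$, if $\xi>0$ is small enough in terms of $T$. The measure $f=\mu-(1-e^{-u})m$ has Laplace transform $-F'/F$. Hence, for $\varphi\in\XB$, we have $(e^{-\xi u}f)*\varphi_T=g*q$, where
$$
g=(ue^{-\xi u}r)*\bigl(\xi\varphi_T+(\varphi_T)'\bigr)-(e^{-\xi u}r)*\varphi_T,\qquad
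\widehat q(it)=\frac{\chi(t/(2T))}{F(\xi+it)} .
$$
Here $|g(y)|\le CT(1+|y|)^{1-\gamma}$. Since $(1+u)r\in L^2$, the $L^2$ norm of $F'(\xi+it)$ on $[-4T,4T]$ is at most $CT$. By Plancherel's theorem, $\|(1+|u|)q\|_2\le CT^{2A+1}$. Thus for $y\ge1$,
$$
|g*q(y)|\le\|q\|_1\sup_{u\ge y/2}|g(u)|+\|g\|_2\,\|q{\bf 1}_{[y/2,\infty)}\|_2\le CT^{2A+2}y^{-1/2}.
$$
Let $\xi\to0+$, and note that $(e^{-u}m)*\varphi_T(y)=O(1/y)$. With $T=U^{1/(4A+6)}$ we get $|(\mu-m)*\varphi_T(y)|\le C/T$ for $y\ge U/2$. By Lemma \ref{unsmooth}, \eqref{Pmu} holds with the exponent $1/(4A+6)\ge\eta/402$.
\end{proof}

Since $\delta(\gamma)$ is non-decreasing, the lower bound in \eqref{twosided} is proved. The next theorem gives the upper bound.

\begin{theorem}\label{example}
Given $\gamma>3/2$ and $\delta>\gamma-2+2/(2\gamma+1)$, there is a system that satisfies \eqref{B} but not \eqref{P}, and whose measure $\varpi$ has a bounded density.
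\end{theorem}

Each block of the construction has two parts. The small primes are placed near the points where $p^{iT}=-1$, which makes $\zeta(1+iT)$ very small. The larger primes can then oscillate with frequency $T$ while hardly disturbing the integers.

Fix an integer $L\ge1$ so large that, with $\vartheta=L/(L+1)$,
$$
d:=\frac{\gamma(\gamma-3/2)}{\gamma+\vartheta-1/2}<\delta .
$$
Let $K(v)=\sum_{|l|\le L}c_le^{ilv}$, where $c_l=(-1)^l(1-|l|/(L+1))$. This is a translate of the Fej\'er kernel, so $0\le K\le L+1$. Given $A\ge1$ and $U$ large in terms of $A$, put $V=U^{d/\gamma}$ and $T=U^d\log U$. We may assume that $2A\le V<U$ and $T\ge2$. Define a function $\sigma$ on $(0,\infty)$ by
\begin{equation}\label{block}
u\sigma(u)=(K(Tu)-1)(e^{-u/V}-e^{-u/A})-\cos(Tu)(e^{-u/U}-e^{-u/V}).
\end{equation}
Then
\begin{equation}\label{pos}
-(e^{-u/U}-e^{-u/A})\le u\sigma(u)\le L(e^{-u/U}-e^{-u/A}).
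\end{equation}
Since $\sigma$ is bounded and decays exponentially, the measure $\nu=\exp^*(\sigma m)$ has finite absolute moments of all orders.

\begin{lemma}\label{blocklemma}
The function $H(u)=\nu((u,\infty))$ satisfies
$$
|H(u)|\le\frac{C}{\log U}(1+u)^{-\gamma},\qquad u\ge0,
$$
where $C$ depends only on $A$, $L$ and $\gamma$.
\end{lemma}

\begin{proof}
By Frullani's formula, $\widehat\nu(z)=\prod_{0<|l|\le L}F_l(z-ilT)$, where
$$
F_{\pm1}(z)=\Bigl(\frac{z+1/V}{z+1/A}\Bigr)^{\vartheta}\Bigl(\frac{z+1/U}{z+1/V}\Bigr)^{1/2},\qquad
F_l(z)=\Bigl(\frac{z+1/A}{z+1/V}\Bigr)^{c_l},\quad |l|\ge2 .
$$
Put $S_{\pm1}=[1/U,1/A]$, and $S_l=[1/V,1/A]$ for $|l|\ge2$. The function $\widehat H(z)=(\widehat\nu(0)-\widehat\nu(z))/z$ extends analytically to the complement of the slits $ilT-S_l$, and it vanishes at infinity. By Cauchy's formula and the uniqueness of the Laplace transform,
$$
H(u)=-\frac1{2\pi i}\oint\widehat\nu(z)e^{zu}\,\frac{dz}z,
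$$
where the contour consists of thin loops around the slits. The singularities are integrable, since $|c_l|<1$ for $l\ne0$, so the loops may be collapsed onto the slits. On the $l$th slit we have $|z|\ge T$, and all factors but the $l$th are bounded. Hence
$$
|H(u)|\le\frac CT\sum_{l}\int_{S_l}|F_l(-s)|e^{-su}\,ds .
$$
Each $|F_l(-s)|$ has a bounded integral over $[1/V,1/A]$. Since $\vartheta\ge1/2$, we have $|F_{\pm1}(-s)|\le CV^{1/2-\vartheta}s^{1/2}$ on $[1/U,1/V]$. Using $(1+u)^\gamma e^{-su}\le Cs^{-\gamma}$ for $0<s\le1$, we obtain
$$
(1+u)^\gamma|H(u)|\le\frac CT\bigl(V^\gamma+V^{1/2-\vartheta}U^{\gamma-3/2}\bigr).
$$
Both terms in the parentheses equal $U^d$.
\end{proof}

\begin{proof}[Proof of Theorem \rm\ref{example}]
We choose $1=U_0<U_1<\cdots$ inductively. Let $V_j,T_j,\sigma_j,\nu_j,H_j$ correspond to $A=U_{j-1}$ and $U=U_j$. Put $\nu^{(0)}=\delta_0$, $\nu^{(j)}=\nu^{(j-1)}*\nu_j$, and $H^{(j)}(u)=\nu^{(j)}((u,\infty))$. Then
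$$
H^{(j)}(u)-H^{(j-1)}(u)=\int H_j\bigl(\max(u-v,0)\bigr)\,d\nu^{(j-1)}(v).
$$
Since $\int(1+v)^\gamma\,d|\nu^{(j-1)}|(v)<\infty$, Lemma \ref{blocklemma} allows us to take $U_j$ so large that
\begin{equation}\label{choice}
|H^{(j)}(u)-H^{(j-1)}(u)|\le2^{-j}(1+u)^{-\gamma},\quad u\ge0,\qquad |H_j(0)|\le2^{-j},
\end{equation}
and that $T_j\ge2^jT_{j-1}$ if $j\ge2$.

Define
$$
\varpi=\Bigl(\frac{1-e^{-u}}u+\sum_{j\ge1}\sigma_j(u)\Bigr)m .
$$
The bounds \eqref{pos} telescope. Thus the series converges in $L^1_{\rm loc}(\R_+)$, and the density of $\varpi$ lies between $0$ and $L+1$. The exponential of the first summand is $\delta_0+m$, whose convolution with $e^{-u}{\bf 1}_{\R_+}$ equals $1$ on $\R_+$. Therefore
$$
e^{-u}N(e^u)=\lim_{j\to\infty}\nu^{(j)}([0,u])=\prod_{j\ge1}(1+H_j(0))-\lim_{j\to\infty}H^{(j)}(u).
$$
By \eqref{choice}, the product converges to some $a>0$, and \eqref{B} holds.

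For large $j$, choose an interval $I\subset(U_j,U_j+1]$ of length $\pi/T_j$ on which $\cos(T_ju)\le0$. By \eqref{block} and \eqref{pos},
$$
-e^{-u}+\sum_{i\le j}u\sigma_i(u)=-\cos(T_ju)e^{-u/U_j}+O(e^{-U_j/V_j}),\qquad u\in I .
$$
For $i>j$, integration by parts gives $|\int_Iu\sigma_i(u)\,du|\le C/T_i$, with $C$ depending only on $L$. Hence
$$
\mu(I)-|I|=\frac{2/e+o(1)}{T_j}=\frac{2/e+o(1)}{U_j^d\log U_j}.
$$
Since $d<\delta$, \eqref{Pmu} fails, and so does \eqref{P}.
\end{proof}

\section{Distribution of primes in discrete systems}\label{discsec}

It remains to transfer Theorem \ref{example} to discrete systems. We select the primes as Diamond did in \cite{Di70}; see also \cite{DSV16}.

\begin{theorem}\label{discrete}
Given $\gamma>3/2$ and $\delta>\gamma-2+2/(2\gamma+1)$, there is a discrete system that satisfies \eqref{B} and for which
$$
\limsup_{x\to\infty}\frac{|\psi(x)-x|\log^\delta x}x=\infty .
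$$
\end{theorem}

\begin{proof}
Choose $\gamma'>\gamma$ such that $\delta>\gamma'-2+2/(2\gamma'+1)$, and take the system of Theorem \ref{example} for $\gamma'$ and $\delta$. Its function $\Pi$ is continuous and $O(x)$, and it is unbounded by Lemma \ref{mertens}. Put $p_j=\min\{x:\Pi(x)=j\}$, and mark by a tilde the objects attached to this discrete system. Then $\widetilde\Pi-\Pi=O(\sqrt x)$ and $\widetilde\psi-\psi=O(\sqrt x\log x)$. So \eqref{P} fails for $\widetilde\psi$, and only \eqref{B} has to be checked.

Let $\tau=\widetilde\varpi-\varpi$. Integration by parts gives $|\tau((y,y'])|\le Ce^{-y/2}$ for $y'>y\ge0$. By this and Lemma \ref{mertens}, there is a real number $s$ such that for large $y$,
$$
\tau([0,y])=s+O(e^{-y/2}),\qquad |\tau|([0,y])\le2\log y+C .
$$
Fix a large $u$, and put $y=\log^2u$, $\tau_1=\tau|_{[0,y]}$, $\tau_2=\tau|_{(y,u]}$, and $\nu=\exp^*\tau_1$. On $[0,u]$ we have
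$$
\widetilde n=n*\nu+\tau_2*\lambda,\qquad \lambda:=n|_{[0,u]}*\nu*\sum_{l\ge1}\frac{\tau_2^{*(l-1)}}{l!},
$$
and $\|\lambda\|\le n([0,u])\,e^{|\tau|([0,u])}\le Cu^3$. We convolve this identity with $E(v)=e^{-v}{\bf 1}_{\R_+}(v)$. Since $n*E=a+r$ on $\R_+$ and $\|\tau_2*E\|_\infty\le Ce^{-y/2}$, we get
$$
e^{-u}\widetilde N(e^u)=\int_{[0,u]}(a+r(u-v))\,d\nu(v)+O(u^3e^{-y/2}).
$$
Furthermore,
$$
\nu(\R_+)=e^s+O(e^{-y/2}),\qquad \int e^{v/y}\,d|\nu|(v)\le\exp(e\|\tau_1\|)\le Cy^6 .
$$
Splitting the integral at $v=u/2$, we conclude that
$$
e^{-u}\widetilde N(e^u)=ae^s+O\bigl(y^6u^{-\gamma'}+y^6e^{-u/(2y)}+u^3e^{-y/2}\bigr)=ae^s+O(u^{-\gamma}). \qedhere
$$
\end{proof}

\end{document}
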